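# Sharp Threshold and Iterative Algorithm for Exact Recovery on Every Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\mathbb Z_2$ synchronization with Gaussian noise on an arbitrary weighted measurement graph. We show that exact recovery has a sharp threshold, given by an explicit sum over the cuts of the graph. We then show that this threshold is attained in polynomial time: whenever any estimator recovers the labels, an efficient one does so at $1+\epsilon$ times the signal strength. No assumption is made on degrees, spectral gap or geometry, although maximum likelihood estimation on general graphs is NP-hard. The algorithm is iterative. It converges linearly from a random guess, and each iteration reduces the error by a polynomial factor.

## 1 Introduction

Many problems of discrete structure recovery ask for labels from noisy comparisons of pairs. The basic example is $\mathbb Z_2$ synchronization. Given a connected graph on $[p]$ with known edge weights $w_{ij}>0$, we observe
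$$Y_{ij}\sim\mathcal N\big(\sqrt{s\,w_{ij}}\;z_i^*z_j^*,\,1\big)\tag{1}$$
independently over its edges, and wish to recover $z^*\in\{-1,1\}^p$ up to a global sign. We call $s$ the signal strength. The weights allow for missing, repeated and heteroscedastic measurements.

The complete graph with unit weights is well understood. Exact recovery has threshold $s=2\log p/p$, which semidefinite programming attains [4]. Gao and Zhang [13] developed a general theory of iterative algorithms for such problems. After a good initialization, their algorithm converges linearly to the error of an ideal test that estimates each label with the others known.

That theory does not extend to a general design, for two reasons. First, the ideal test is no longer the right benchmark, because the likeliest error may flip a large set of vertices that has a small boundary. Second, there is no general initialization, because the graph may have a negligible spectral gap and different structure at different scales. This leaves two questions. What is the threshold of a given graph, and can it be reached efficiently?

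We answer both for all graphs. Define $s^*$ by
$$\sum_{B}\exp\big(-s^*w(B)/2\big)=1,$$
where the sum runs over the nonempty cuts and $w(B)$ is the weight of $B$. Exact recovery is impossible below $(1-\epsilon)s^*$. Above $(1+\epsilon)s^*$, a polynomial-time algorithm matches the minimax error probability up to $o(1)$. Thus, to first order, no design creates a gap between the statistical and computational thresholds of exact recovery.

The algorithm iterates on estimators. On a graph with $n$ vertices, it turns $z^{(t-1)}$ into an estimator $z^{(t)}$ whose expected weight of wrong edges satisfies
$$\ell(z^{(t)})\le n^{-\gamma}\big(\ell(z^{(t-1)})+n^{\theta}\big)$$
for small constants $\gamma,\theta>0$. To do so, it reruns $z^{(t-1)}$ on many noisier copies of the data. With very high probability, one of the outputs is accurate near a given edge. The main structural step shows that an output which is wrong on that edge can be recognized: either it has a visibly low local likelihood, or its errors essentially contain one of polynomially many small cuts.

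The closest earlier work treats general graphs under various noise models. Abbe, Bandeira, Bracher and Singer [1] gave sufficient conditions for exact recovery through the Cheeger constant and, for an efficient algorithm, through the spectral gap. Chen, Suh and Goldsmith [8] located the statistical threshold up to constant or logarithmic factors through cut statistics, using maximum likelihood. Efficient algorithms with sharp constants are known for particular designs, including Erdős–Rényi graphs [4, 18], rings, lines and grids [7], and random geometric graphs [14]. On arbitrary graphs of polylogarithmic average degree, most edge signs can be recovered efficiently [17, 22]. To our knowledge, neither the sharp threshold of a general graph nor an efficient algorithm attaining it was known. In contrast, there is evidence of computational gaps for partial recovery in related models [12, 20].

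We borrow several ideas. The use of Grothendieck's inequality follows [16], and the comparison with percolation is in the spirit of [2, 25]. Our clusters are a variant of the boundary-linked expanders of [15]. We also use majority votes over added noise [10], cross-fitting [9], and the entropy bound for data reuse of [26].

*Organization.* Section 2 states the main results and gives examples. Section 3 describes the algorithm and its convergence. Section 4 discusses limitations, and Section 5 contains the proofs.

*Notation.* For an edge $e=ij$ and a sign vector $x$, write $x_e=x_ix_j$. For a function $f$ on edges or vertices, $f(S)$ is its sum over the set $S$. In particular $bw(S)=\sum_{e\in S}b_ew_e$. The cut $\partial A$ is the set of edges with exactly one endpoint in $A$. For $A\subset H$, the set $\partial_HA$ consists of the edges between $A$ and $H\setminus A$, and $E_H$ is the set of edges inside $H$. The weight between disjoint sets is $w(A,A')$. An edge *touches* a set if it has an endpoint there.

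## 2 Main Results and Examples

Let $p\ge3$. With $B$ ranging over the nonempty cuts, put
$$\mathcal Z(s)=\sum_Be^{-s\,w(B)/2},\qquad \kappa=\min_Bw(B),$$
so that $\mathcal Z(s^*)=1$. The minimax error probability is
$$R(s)=\inf_{\hat z}\sup_{z^*}\mathbb P(\hat z\ne\pm z^*).$$

We represent the data by $J_e=\sqrt{sw_e}\,Y_e$, and write $J_e^*=z_e^*J_e\sim\mathcal N(sw_e,sw_e)$. The maximum likelihood estimator maximizes $\sum_eJ_ez_e$, which is a Max-Cut problem. It has constant risk and is Bayes for the uniform prior, so $R(s)=\mathbb P(J^*(B)\le0\text{ for some }B)$. Since $\mathbb Ee^{-J^*(B)}=e^{-sw(B)/2}$, we have
$$\mathbb P\big(\mathcal N(0,1)>\sqrt{s\kappa}\big)\le R(s)\le\mathcal Z(s).\tag{2}$$
In particular, exact recovery requires $s\kappa\to\infty$.

**Theorem 2.1.** *Fix $\epsilon\in(0,1)$. For any sequence of connected weighted graphs with $s^*\kappa\to\infty$,*
$$R\big((1-\epsilon)s^*\big)\to1\qquad\text{and}\qquad R\big((1+\epsilon)s^*\big)\to0.$$

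**Theorem 2.2.** *For every $\epsilon\in(0,1)$ there are a constant $C_\epsilon$ and a randomized algorithm with the following property. Given any connected weighted graph on $[p]$, any $s\ge(1+\epsilon)s^*$ and the data (1), it runs in time $p^{C_\epsilon}$ and returns $\hat z$ with*
$$\sup_{z^*}\mathbb P(\hat z\ne\pm z^*)\le R(s)+C_\epsilon(\log p)^{-\epsilon/50}.$$

Running time counts arithmetic operations and random draws. Convex programs need only be solved to inverse-polynomial accuracy.

**Corollary 2.1.** *Suppose $p\to\infty$ and some estimator achieves exact recovery at strength $s$, that is, $R(s)\to0$. Then for every fixed $\epsilon>0$, a polynomial-time estimator achieves exact recovery at strength $(1+\epsilon)s$.*

Indeed, (2) gives $s\kappa\to\infty$. Theorem 2.1 then forces $s\ge(1-o(1))s^*$, and Theorem 2.2 applies.

**Complete graph.** With unit weights, $\mathcal Z(s)=\frac12\sum_{j=1}^{p-1}\binom pje^{-sj(p-j)/2}$. This gives the known threshold $s^*\sim2\log p/p$.

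**Cycles.** The cuts of a cycle with unit weights are its edge sets of even size, so $s^*\sim2\log p$. Testing one label with all others known would suggest only $\log p$. Next, glue $p^{1-a}$ cycles of length $p^a$ at one vertex, where $0<a<1$. Since $1+\mathcal Z$ is multiplicative over the cycles, $s^*\sim(1+a)\log p$. Thus the minimum cut and the typical degree do not determine the threshold.

**Edge connectivity.** The cut-counting bound (F1) of Section 5.1 gives $s^*\le(4+o(1))\log p/\kappa$. Hence $s\kappa\ge(4+\epsilon)\log p$ suffices for exact recovery in polynomial time on every graph. The cycle shows that the constant $4$ is optimal.

## 3 Convergence Analysis

The algorithm recovers one edge sign very reliably, contracts that edge, and repeats. This section treats one such step, on a graph with $n$ vertices.

**Conditions.** Put $L=\log n$. We assume
$$\mathcal Z(1)\le1,\qquad\max_ew_e\le4L.\tag{3}$$
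Fix $\eta\in(0,1/10]$, an integer $m\ge3$ and a strength $s\in[1+2\eta,2]$. Define
$$\theta=\eta/8,\qquad\kappa_0=\theta L/4,\qquad\delta=(\log L)^{-1/2},$$
$$C_0=20m+1,\qquad C_1=(C_0+12)m,\qquad K=11C_1.$$
We take $n$ large in terms of $\eta$ and $m$. Asymptotic notation may depend on these two constants, but not on the graph.

**Estimators and their loss.** Using auxiliary Gaussian variables, we can lower the strength or the weights of the data. We can also split $J$ into independent data sets whose sum is $J$ and whose strengths add up to $s$. An *estimator at strength $s$* is a randomized algorithm applied to data of that strength.

We take $z^*$ uniform. Any estimator can be symmetrized by multiplying the data by $\sigma_e$ for a uniform sign vector $\sigma$, and undoing this in the output. The law of its errors is then the same for every $z^*$. We always do so, and define
$$\ell(z)=\sum_ew_e\,\mathbb P(z_e\ne z_e^*).$$

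The model can be simulated. For an error probability $P$, simulation gives a number in $[P+n^{-6},P+n^{-5}]$, which we call its *error bound*. An object *can be constructed* if a procedure that does not see the data finds it, with failure probability smaller than every power of $n$, using polynomial time and polynomially many calls to the given estimator. Every estimator constructed below runs within the same budget.

We are given an estimator $z$ at strength $s(1-2/m)$, with error bounds $\pi_e$ on the edges. We will improve it at strength $s$.

**Clusters.** For a partition of the vertices into clusters, let $D$ be the set of edges between clusters. Give vertex $i$ the volume
$$\nu(i)=\sum_{e\ni i}w_e\big(L^7\pi_e+L^{-3}\mathbf 1_{\{e\in D\}}\big).$$

**Lemma 3.1.** *A partition can be constructed such that, for every cluster $H$ and every $\emptyset\ne A\subsetneq H$,*
$$w(\partial_HA)\ge\kappa_0,\qquad w(\partial_HA)\ge\min\{\nu(A),\nu(H\setminus A)\},\tag{4}$$
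*and such that $\tau:=w(D)+n^\theta$ satisfies $\tau\le n^{o(1)}(\ell(z)+n^\theta)$.*

**Screens and neighborhoods.** Fix a cluster $H$. A sign vector $x$ splits $H$ into the vertices where it agrees with $z^*$ and those where it does not. Let $A(x)$ be the side of smaller volume, with a fixed rule for ties. The wrong edges of $x$ inside $H$ form the cut $F(x)=\partial_HA(x)$.

We use two devices to detect such a set.

- A *screen* is a vector $b\in[0,1]^{E_H}$ with $\sum_eb_ew_e\pi_e\le L^{-3/2}$. It *catches* $A\subset H$ if $bw(\partial_HA)\ge KL$.
- A *neighborhood* of $u$ is a set $U$ with $u\in U\subset H$ and $\nu(U)\le L^4$. It *catches* $A$ if $w(A\cap U,A\setminus U)\le\delta L$.

The estimator $z$ is usually accurate on a screen, so a set caught by a screen can be detected by likelihood. If a neighborhood catches $A$, then the cut $\partial_H(A\cap U)$ is almost contained in $\partial_HA$.

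**Lemma 3.2.** *For each $u\in H$, a collection of $O(L)$ screens and neighborhoods of $u$ can be constructed such that*
$$\mathbb P\big(u\in A(z)\text{ and no member of the collection catches }A(z)\big)\le n^{-C_0-10}.$$

**A local test.** Fix $e=uv\in E_H$ and take the collections of $u$ and $v$. Let $U^*$ be the union of their neighborhoods, so that $\nu(U^*)=O(L^5)$. The indicator $b^*$ of the edges of $E_H$ touching $U^*$ is a screen, because $\sum_fb^*_fw_f\pi_f\le L^{-7}\nu(U^*)$. Let $\mathcal S$ consist of $b^*$ and the screens of the two collections. Define
$$\mathcal B_e=\big\{\partial_HA':\ A'\subset U^*,\ |A'\cap\{u,v\}|=1,\ w(\partial_HA')\le2KL\big\}.$$
By (4) and the cut-counting bound (F1), this family has polynomial size and can be listed. We estimate $z_e^*$ as follows.

1. Split $J$ into independent parts $J^1,\dots,J^m$ of strength $s/m$.
2. For each $a\in[m]$, lower the strength of $J-J^a$ to $s(1-2/m)$ and apply $z$. Do this $n^{C_0}$ times with fresh auxiliary randomness, and call the list of outputs $\mathcal L_a$.
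3. Put $T_b(x)=\frac m{2s}\sum_fb_fJ_f^1x_f$. Say that $x\in\mathcal L_1$ *passes* if $T_b(x)\ge T_b(x')-3C_1L$ for all $b\in\mathcal S$ and $x'\in\mathcal L_1$.
4. *Accept* $(x^1,\dots,x^m)\in\mathcal L_1\times\dots\times\mathcal L_m$ if $x^1$ passes, if $b^*w(\{f:x^a_f\ne x_f^1\})\le2$ for all $a$, and if
$$\sum_{a=1}^m\sum_{f\in B}J_f^ax_f^a>0\quad\text{for all }B\in\mathcal B_e.\tag{5}$$
5. Output $x_e^1$ from any accepted tuple, or a random sign if there is none.

In (5), each part of the data is paired with a list that is independent of it. The test therefore uses the full signal strength without overfitting, which preserves the sharp constant.

**Lemma 3.3.** *The error bounds $\pi'_e$ of the local tests satisfy $\sum_{e\notin D}w_e\pi_e'\le n^{-\theta^2+o(1)}\tau$.*

**Edges between clusters.** The local tests align the labels within small groups of vertices. We merge these groups repeatedly by a semidefinite program. A last application of that program estimates the signs on $D$.

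**Lemma 3.4.** *There is $\gamma\in(0,\theta^2/2]$, depending only on $\eta$, such that estimators at strength $s$ can be constructed for the signs on $D$, with error bounds satisfying $\sum_{e\in D}w_e\pi'_e\le n^{-2\gamma+o(1)}\tau$.*

**Convergence guarantee.** One iteration is summarized below.

> **Algorithm 1.** *Input:* an estimator $z$. *Output:* an estimator $z'$.
> 1. Construct the clusters, screens and neighborhoods.
> 2. Estimate the signs inside clusters by the local test, and the signs on $D$ by Lemma 3.4.
> 3. Construct a low-stretch spanning tree for the lengths $\pi'_e$. Define $z'$ by multiplying the estimated signs along this tree.

**Theorem 3.1.** *Assume (3). For any estimator $z$ at strength $s(1-2/m)$, Algorithm 1 constructs an estimator $z'$ at strength $s$ with*
$$\ell(z')\le n^{-\gamma}\big(\ell(z)+n^\theta\big).$$

The theorem needs no condition on the initialization. Moreover, $\gamma$ does not depend on $m$. A bounded number of iterations therefore suffices, and a large $m$ makes their total cost in signal strength as small as we wish.

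**Proposition 3.1.** *Suppose only that $\mathcal Z(1)\le1$ and that $n$ is large in terms of $\eta$. An edge $e$ and a polynomial-time estimator of $z_e^*$ at strength $1+10\eta$ can be constructed, with error probability at most $n^{-1-\eta/5}$.*

These probabilities are summable over $n$, so repeated contraction yields Theorem 2.2.

## 4 Discussion

The results determine the statistical and computational thresholds of exact recovery in (1) for every design. Four limitations remain.

1. *Running time.* The exponent $C_\epsilon$ is very large. We do not know whether a practical method attains $s^*$ on every graph, or whether the factor $1+\epsilon$ can be removed.
2. *Other noise.* Splitting the data uses Gaussianity and known weights. Noise that flips binary edge signs would need a substitute for this step.
3. *Other groups.* We expect an analogous result for any fixed finite group, but have proved it only for $\mathbb Z_2$.
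4. *Partial recovery.* Below $s^*$, the best error achievable in polynomial time on a general graph remains open.

## 5 Proofs

### 5.1 Preliminaries

We use the following published results.

- **(F1)** [19] If a graph on $n$ vertices has minimum cut at least $\kappa$, then $O(n^{2\alpha})$ cuts have weight at most $\alpha\kappa$. For bounded $\alpha$ they can be listed in randomized polynomial time.
- **(F2)** [21] For any vertex weights $\nu$, a cut minimizing $w(\partial A)/\min\{\nu(A),\nu(A^{\mathsf c})\}$ up to a factor $O(\log n)$ can be found in polynomial time.
- **(F3)** [3] In a connected multigraph with positive edge lengths, a spanning tree of average stretch $n^{o(1)}$ can be found in polynomial time. The stretch of an edge is the tree distance between its endpoints divided by its length.
- **(F4)** [23] A graph with minimum cut $\kappa$ has a random spanning tree $T$ with $\mathbb P(e\in T)\le2w_e/\kappa$ for all $e$.
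- **(F5)** [24, 6] Let $P_\varrho\varphi(g)=\mathbb E\varphi(\varrho g+\sqrt{1-\varrho^2}g')$, where $g'$ is standard Gaussian and $\varphi\ge0$. Under the standard Gaussian measure, $\|P_\varrho\varphi\|_{1+\varrho^{-2}}\le\|\varphi\|_2$. Also $\|P_\varrho\varphi\|_{-r}\ge\|\varphi\|_r$ for $r=(1-\varrho^2)/(1+\varrho^2)$.
- **(F6)** [11; 27, Chapter 8] Let $\mathcal F\ni\emptyset$ be a family of subsets of a finite set of weight at most $x$, with VC dimension at most $d$, where $d\ge1$. For $\beta\in(0,1)$, it splits into at most $(C/\beta)^{Cd}$ classes, within each of which symmetric differences have weight at most $\beta x$. For independent $G_e\sim\mathcal N(0,w_e)$, we have $\mathbb E\max_{F\in\mathcal F}|G(F)|\le C\sqrt{dx}$. Here $C$ is universal.
- **(F7)** [27, Chapter 3] (Grothendieck's inequality.) For a real matrix $G$ and a positive semidefinite $X$ with unit diagonal, $\langle G,X\rangle\le2\max\sigma^{\mathsf T}G\sigma'$, the maximum being over sign vectors $\sigma,\sigma'$.

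In *percolation at rate $x$*, each edge is independently closed with probability $e^{-xw_e/2}$, and open otherwise.

**Lemma 5.1.** *Assume $\mathcal Z(1)\le1$.*

*(a) For a partition into $N\ge3$ parts, the edges between parts have weight at least $N\log N$. At most $e^{x/2}$ parts have boundary weight below $x$.*

*(b) The number $\mathsf c$ of components in percolation at any rate at least $1$ satisfies $\mathbb E\mathsf c\le\mathbb E2^{\mathsf c-1}\le2$.*

*Proof.* The boundaries of the parts are distinct cuts, so $\sum_Ae^{-w(\partial A)/2}\le1$. This gives the second claim of (a), and Jensen's inequality gives the first. For (b), the number of closed nonempty cuts is $2^{\mathsf c-1}-1$, and its mean is at most $\mathcal Z(1)$. ∎

### 5.2 Proof of Theorem 2.1

By (2), $R((1+\epsilon)s^*)\le e^{-\epsilon s^*\kappa/2}\to0$.

For the lower bound, rescale the weights so that $(1-\epsilon)s^*=1$. Then $\kappa\to\infty$. Let $G_e\sim\mathcal N(0,w_e)$ be independent, and let $\mathcal E$ be the event that $w(B)+G(B)>0$ for all nonempty cuts. Thus $\mathbb P(\mathcal E)=1-R(1)$. Suppose that $\mathbb P(\mathcal E)\ge c_0>0$ along a subsequence. We will show that there are then too few cuts for $\mathcal Z(s^*)=1$.

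Let $\mathcal C_x$ be the set of cuts of weight at most $x$, including the empty cut, and let $N(x)=|\mathcal C_x|$. Fix $x\ge\kappa$.

*Step 1: $\mathcal C_x$ has VC dimension $O(x/\kappa)$.* Suppose $2^r$ cuts of $\mathcal C_x$ shatter $r$ edges. By (F4) and Markov's inequality, some spanning tree meets at least half of these cuts in at most $4x/\kappa$ edges each. An edge lies in a cut exactly when its tree path meets the cut an odd number of times. The subtree spanned by the endpoints of the $r$ edges consists of at most $4r$ segments, and each of the $r$ tree paths is a union of segments. Hence $2^{r-1}\le\sum_{j\le4x/\kappa}\binom{4r}j$, which gives $r=O(x/\kappa)$.

*Step 2: a recursion for $N(x)$.* Fix $a\in(1,2)$ with $a^2<s^*$, and a small constant $\beta>0$. Put $\beta'=6\beta/(a-1)$. Let $\mathbb P_0$ be the law of $V=aw+G$. For $B\in\mathcal C_x$, let $\mathbb P_B$ be the law of $V=aw\mathbf 1_{B^{\mathsf c}}+G$. Call $B\in\mathcal C_x$ *silent* if $|V(B\cap B')|\le\beta x$ for all $B'\in\mathcal C_x$, and let $Q$ be the number of silent cuts.

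Fix $B\in\mathcal C_x$ and apply (F6) to $\{B\cap B':B'\in\mathcal C_x\}$. Under $\mathbb P_B$, the cut $B$ is silent with probability $1-O(\kappa^{-1/2})$. For large $\kappa$, the set $\mathcal C_x$ also splits into at most $e^{\beta x}$ classes, within each of which $w((B'\triangle B'')\cap B)\le\beta x$.

Still under $\mathbb P_B$, suppose that $\mathcal E$ holds and that $B',B''$ are silent cuts of one class. Then
$$V(B'\triangle B'')=V(B')+V(B'')-2V(B'\cap B'')\le4\beta x.$$
Since $B'\triangle B''$ is a cut, $\mathcal E$ gives
$$(a-1)\,w(B'\triangle B'')\le V(B'\triangle B'')+a\,w\big((B'\triangle B'')\cap B\big)\le6\beta x.$$
Each class thus contains at most $N(\beta'x)$ silent cuts. So with $\mathbb P_B$-probability at least $c_0/2$, the cut $B$ is silent and $Q\le e^{\beta x}N(\beta'x)$.

When $B$ is silent, $d\mathbb P_0/d\mathbb P_B=e^{aV(B)-a^2w(B)/2}\ge e^{-2\beta x-a^2x/2}$. Therefore
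$$1\ge\sum_{B\in\mathcal C_x}\mathbb E_0\frac{\mathbf 1_{\{B\text{ silent}\}}}{\max(Q,1)}\ge\frac{c_0}2\cdot\frac{N(x)}{N(\beta'x)}\,e^{-a^2x/2-3\beta x}.$$

*Step 3: conclusion.* For large $\kappa$ and all $x\ge\kappa$, we have shown that
$$\log N(x)\le(a^2/2+4\beta)x+\log N(\beta'x).$$
Since $N(x)=1$ for $x<\kappa$, iteration gives $N(x)\le e^{cx}$ with $c=(a^2/2+4\beta)/(1-\beta')$. For small $\beta$ we have $c<s^*/2$. Then
$$1=\mathcal Z(s^*)=\frac{s^*}2\int_\kappa^\infty(N(x)-1)e^{-s^*x/2}\,dx\to0,$$
a contradiction. ∎

### 5.3 Proofs of Lemmas 3.1–3.3

**Proof of Lemma 3.1.** Start with one cluster, and update $D$ and $\nu$ after each split. If a cluster has a cut of weight below $\kappa_0$, split it along that cut. Otherwise, let $\alpha=O(L)$ be the factor in (F2), and split the cluster if (F2) returns a cut of ratio at most $\alpha$. When no cluster can be split, (4) holds.

Charge each split of the second kind to the side with fewer vertices. A vertex is charged at most $\log_2n$ times, each time by at most $\alpha$ times its final volume. The total weight of these splits is at most
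$$O(L^2)\Big(L^7\sum_ew_e\pi_e+L^{-3}w(D)\Big)\le O(L^9)(\ell(z)+1)+w(D)/4.$$
If there are $N$ clusters, the splits of the first kind have total weight at most $\kappa_0N$. When $N\ge n^\theta$, Lemma 5.1(a) gives $w(D)\ge4\kappa_0N$. Hence in every case $\kappa_0N\le w(D)/4+\kappa_0n^\theta$. Adding the two bounds and rearranging proves the lemma. ∎

**Proof of Lemma 3.2.** Take a finite sample of sets $A\subset H$, each with $u\in A$ and $\nu(A)\le\nu(H)/2$. We first find a screen or a neighborhood that catches at least a quarter of them. Write $\mathsf E$ for the sample average.

The minimax theorem gives the pair of dual linear programs
$$\max_{b\in[0,1]^{E_H}}\Big\{\mathsf E\min\big(4KL,\,bw(\partial_HA)\big)-L^3\sum_eb_ew_e\pi_e\Big\}
=\min_{0\le y_A\le1}\Big\{4KL\,\mathsf E(1-y_A)+\sum_{e\in E_H}w_e(d_e-L^3\pi_e)_+\Big\},$$
where $d_e=\mathsf E[y_A\mathbf 1_{\{e\in\partial_HA\}}]$. If the common value is at least $2KL$, the optimal $b$ has $\sum_eb_ew_e\pi_e\le2K/L^2$. It is therefore a screen, and it catches at least a third of the sample.

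Otherwise the optimal $y$ has $\mathsf Ey_A\ge1/2$. By the definition of $\nu$, every $U\subset H$ also satisfies
$$\sum_{e\in E_H\text{ touching }U}w_ed_e\le2KL+L^{-4}\nu(U).\tag{6}$$
Put $q(i)=\mathsf E[y_A\mathbf 1_{\{i\in A\}}]$ and $U_x=\{i\in H:q(i)\ge x\}$. Then $u\in U_x$ for $x\le1/2$. Since $|q(i)-q(j)|\le d_{ij}$, the bound (6) implies
$$\int_x^1w(\partial_HU_{x'})\,dx'\le2KL+L^{-4}\nu(U_x).\tag{7}$$

We claim that $\nu(U_{1/L})\le L^4$. We may assume $\nu(H)>L^4$. By (4) and (6),
$$\sum_i\nu(i)q(i)=\mathsf E[y_A\nu(A)]\le\mathsf E[y_Aw(\partial_HA)]\le2KL+L^{-4}\nu(H).$$
For $x\ge1/(2L)$, Markov's inequality now gives $\nu(U_x)\le\nu(H)/2$, and so $\nu(U_x)\le w(\partial_HU_x)$ by (4). With $h=L^{-5/2}$, the bound (7) yields
$$\nu(U_{x+h})\le2KL^{7/2}+L^{-3/2}\nu(U_x).$$
Iterate this $\lfloor L^{3/2}/2\rfloor$ times from $x=1/(2L)$. Since $\nu(H)\le n^3$ by (3), the claim follows.

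By the claim and (7), $\int_{1/L}^{1/3}w(\partial_HU_x)\,dx\le3KL$. Hence some $x\in[1/L,1/3]$ satisfies $x\,w(\partial_HU_x)\le3KL/\log(L/3)$. The set $U=U_x$ is a neighborhood of $u$. Every vertex of $H$ outside $U$ has $q<x$, so
$$\mathsf E\big[y_A\,w(A\cap U,A\setminus U)\big]\le x\,w(\partial_HU)=o(\delta L).$$
By Markov's inequality, $U$ catches at least a fraction $1/2-o(1)$ of the sample.

Now simulate $n^{C_0+15}$ independent copies of $A(z)$, and keep those that contain $u$. Apply the construction above repeatedly to the sets not yet caught. After $O(L)$ rounds, all are caught.

It remains to pass from the sample to the law of $A(z)$. A screen acts as a halfspace on at most $2^n$ points in dimension at most $n^2$, and there are at most $2^n$ neighborhoods. The collections of our size therefore catch only $e^{O(n^3L)}$ different families of sets. A fixed family that violates the conclusion is consistent with the sample with probability at most $e^{-n^5}$. A union bound completes the proof, as in [5]. ∎

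**Proof of Lemma 3.3.** Fix $e=uv\in E_H$ and condition on $z^*$. Write $J_f^{*a}=z^*_fJ_f^a$. Call $x$ *accurate* if $bw(F(x))\le1$ for every $b\in\mathcal S$.

*Step 1: four likely events.* Each of the following fails with probability $O(n^{-10})$.

(i) *Every list contains an accurate vector.* Let $\varphi$ be the conditional probability that $z$ is accurate, given its input noise. Since $|\mathcal S|=O(L)$, Markov's inequality gives $\mathbb E\varphi\ge1/2$. Given $J-J^a$, each member of $\mathcal L_a$ is accurate with probability $P_\varrho\varphi$, where $\varrho^2=(m-2)/(m-1)$. By (F5) with $r=1/(2m-3)$,
$$\mathbb E(P_\varrho\varphi)^{-r}\le(\mathbb E\varphi^r)^{-1}\le2.$$
So $P_\varrho\varphi\ge n^{-20m}$ with probability at least $1-2n^{-10}$. In that case all $n^{C_0}$ trials fail with probability at most $e^{-n}$.

(ii) *For every $x\in\mathcal L_1$, if $A(x)$ contains $u$ or $v$, then the collection of that vertex catches it.* Each member of the list has the law of $z$, so this follows from Lemma 3.2.

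(iii) *For all $x\in\mathcal L_1$ and $b\in\mathcal S$, with $\mu=bw(F(x))$,*
$$|T_b(z^*)-T_b(x)-\mu|\le\mu/2+C_1L.$$
Indeed, $J^1$ is independent of $\mathcal L_1$. Given the list, $T_b(z^*)-T_b(x)$ is Gaussian with mean $\mu$ and variance at most $m\mu$. Take a union bound at deviation $\sqrt{2C_1L\mu}$.

(iv) *For all $a\in[m]$, $x\in\mathcal L_a$ and $B\in\mathcal B_e$, if $S$ is $B\cap F(x)$ or $B\setminus F(x)$ and $w(S)\le2\delta L$, then $|J^{*a}(S)|\le\Delta/(2m)$.* Here $\Delta$ is a large constant times $\sqrt\delta L$, so $\Delta=o(L)$. This is a union bound over polynomially many Gaussian variables, because $J^a$ is independent of $\mathcal L_a$.

*Step 2: correctness of the test.* Assume (i)–(iv), and assume that $J^*(B)>\Delta$ for every $B\in\mathcal B_e$. By (iii), every accurate vector in $\mathcal L_1$ passes. Comparing with an accurate vector also shows that any $x$ which passes satisfies
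$$bw(F(x))\le10C_1L+3<KL\quad\text{for all }b\in\mathcal S.\tag{8}$$

Every edge of a cut $B\in\mathcal B_e$ touches $U^*$. For a tuple of accurate vectors we thus have $w(B\cap F(x^a))\le1$, and the sum in (5) equals
$$J^*(B)-2\sum_aJ^{*a}(B\cap F(x^a))\ge J^*(B)-\Delta>0.$$
Such a tuple meets the other two requirements as well, so an accepted tuple exists.

Suppose an accepted tuple has $x_e^1\ne z_e^*$. Then $A=A(x^1)$ contains exactly one endpoint of $e$, say $u$. By (ii) and (8), a neighborhood $U$ of $u$ catches $A$. Let $B=\partial_H(A\cap U)$. The edges of $B\setminus F(x^1)$ join $A\cap U$ to $A\setminus U$, so their weight is at most $\delta L$. By (8) for $b^*$, we have $w(B)\le KL+\delta L$, and hence $B\in\mathcal B_e$. Acceptance gives $w(B\setminus F(x^a))\le\delta L+2\le2\delta L$ for every $a$. The sum in (5) therefore equals
$$-J^*(B)+2\sum_aJ^{*a}(B\setminus F(x^a))\le-J^*(B)+\Delta<0,$$
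a contradiction. So the output is correct.

Since $\mathbb P(J^*(B)\le\Delta)\le e^{\Delta-sw(B)/2}$, we conclude that
$$\pi_e'\le2n^{-5}+n^{o(1)}\sum_{B\in\mathcal B_e}e^{-sw(B)/2}.\tag{9}$$

*Step 3: comparison with percolation.* Consider percolation on the whole graph at rate $1+\eta$. We have $s\ge1+2\eta$ and $w(B)\ge\kappa_0$. So the sum in (9) is at most $e^{-\eta\kappa_0/2}=n^{-\theta^2}$ times the expected number of closed cuts in $\mathcal B_e$.

Let $Q$ count the components of the open graph on $H$ that are contained in $U^*$. Each is either a component of the whole open graph or is touched by an open edge of $D$. The edges of $D$ touching $U^*$ have weight at most $L^3\nu(U^*)=O(L^8)$. Lemma 5.1(b) and Chernoff's bound give $\mathbb P(Q>L^9)\le e^{-L^2}$.

Contract each of these $Q$ components to a vertex, and the rest of $H$, if any, to one more vertex. Every closed member of $\mathcal B_e$ is a cut of this graph, whose minimum cut is at least $\kappa_0$. By (F1), there are $L^{O(1)}$ such members when $Q\le L^9$. There are none if an open path in $H$ joins $u$ to $v$.

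Let $r_e(x)$ be the probability, at rate $x$, that there is no such path. We have shown that
$$\pi_e'\le3n^{-5}+n^{-\theta^2+o(1)}\,r_e(1+\eta).$$

Finally, let $f(x)$ be the expected number of components at rate $x$ after $D$ is deleted. Opening each edge at an exponential time shows that $-f'(x)=\frac12\sum_{e\notin D}w_er_e(x)$, and this is nonincreasing in $x$. Deleting an open edge adds at most one component. So Lemma 5.1(b) gives
$$\frac\eta2\sum_{e\notin D}w_er_e(1+\eta)\le f(1)\le2+w(D)/2\le\tau.$$
Since the total weight is at most $n^3$, the lemma follows. ∎

### 5.4 Proof of Lemma 3.4

All estimators in this subsection use the same data, of strength $s$.

Consider a partition into at most $N$ parts, each with a root, and let $o(i)$ be the root of the part containing $i$. Let $x_i$ be an estimator of $z_i^*z_{o(i)}^*$, with error $\xi_i=x_iz_i^*z^*_{o(i)}$. We call this an *$(N,\rho)$-alignment* if
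$$\max_i\mathbb P(\xi_i=-1)\le\rho,\qquad\mathrm{Ent}(\xi)\le\rho NL,$$
where $\mathrm{Ent}$ is Shannon entropy. The entropy condition lets us reuse the data. For $e=ij$, put $\zeta_e=z^*_{o(i)}z^*_{o(j)}$.

**Lemma 5.2.** *Take an $(N,\rho)$-alignment, weights $0\le w'\le w$ with total $\omega$, and an integer $M\ge1$. There are polynomial-time estimators $\hat\zeta_e$ and a deterministic edge set $E_0$ such that, for a universal constant $C$,*
$$w'(E_0)\le C\sqrt{MN\omega},\qquad\sum_{e\notin E_0}w_e'\,\mathbb P(\hat\zeta_e\ne\zeta_e)\le C\big(\omega e^{-M/32}+\rho\omega+\rho NL+1\big).$$

*Proof.* Work on the edges with $w'_e>0$, with the norm $\|y\|^2=\sum_ew_e'y_e^2$. Let $\mathcal K$ be the convex set of vectors $(X_{o(i)o(j)})_{ij}$, where $X$ is positive semidefinite with unit diagonal and is indexed by the roots. Let $\Pi$ be the projection onto $\mathcal K$.

From the data, generate $y^a_e=z_e^*(1+\sqrt{M/w'_e}\,g_e^a)$ for $a\in[M]$, where the $g_e^a$ are independent standard Gaussian variables. Let $\hat\zeta$ be the coordinatewise sign of $M^{-1}\sum_a\Pi\big((x_ey_e^a)_e\big)$. We have
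$$x_ey_e^a=\zeta_e\xi_e\big(1+\sqrt{M/w_e'}\,g_e^a\big),$$
and $\mathcal K$ is invariant under multiplication by $\zeta$. So we may take $\zeta=\mathbf 1$ in the analysis.

First consider the case without alignment errors. Put $X^a=\Pi(\mathbf 1+\sqrt{M/w'}\,g^a)$, and let $\bar X(g)$ be the average of the $X^a$. The projection inequality, (F7) and the bound for a maximum of $4^N$ Gaussian variables give
$$\mathbb E\|X^a-\mathbf 1\|^2\le\sqrt M\;\mathbb E\sum_e\sqrt{w'_e}\,g_e^a(X_e^a-1)\le4\sqrt{MN\omega}.$$
Hence $E_0=\{e:\mathbb EX_e^a<3/4\}$ has the required weight. For $e\notin E_0$, Hoeffding's inequality gives $\mathbb P(\bar X_e<1/2)\le e^{-M/32}$. Thus
$$\Psi(g)=\big\|(1/2-\bar X(g))_+\mathbf 1_{E_0^{\mathsf c}}\big\|$$
satisfies $\mathbb E\Psi^2\le3\omega e^{-M/32}$. Since $\Pi$ is a contraction, $\Psi$ is $1$-Lipschitz in the Euclidean norm of $g$.

In general, the average that we compute is within $\|(\xi_e)_e-\mathbf 1\|$ of $\bar X(\xi g)$, where $(\xi g)_e^a=\xi_eg_e^a$. The $w'$-weight of wrong edges outside $E_0$ is therefore at most
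$$4\big(\Psi(\xi g)+\|(\xi_e)_e-\mathbf 1\|\big)^2.$$
We have $\mathbb E\|(\xi_e)_e-\mathbf 1\|^2\le8\rho\omega$.

For a fixed sign vector $\sigma$, put $V_\sigma=\frac14(\Psi(\sigma g)-\mathbb E\Psi)_+^2$. Gaussian concentration gives $\mathbb Ee^{V_\sigma}\le2$. If $P$ is the mass function of $\xi$, Jensen's inequality gives
$$\mathbb EV_\xi-\mathrm{Ent}(\xi)=\mathbb E\log\big(P(\xi)e^{V_\xi}\big)\le\log\sum_\sigma P(\sigma)\,\mathbb Ee^{V_\sigma}\le\log2,$$
whatever the dependence between $\xi$ and $g$. Hence $\mathbb E\Psi(\xi g)^2\le2\mathbb E\Psi^2+8(\rho NL+1)$, which completes the proof. ∎

**Lemma 5.3.** *There are $\gamma_0\in(0,\theta^2/2]$ and $C_2\ge2$, depending only on $\eta$, with the following property. If $N\ge n^{\theta/2}$ and $\rho\ge n^{-\gamma_0}$, then a $(7N/8,C_2\rho)$-alignment can be constructed from an $(N,\rho)$-alignment. The new estimator calls the old one once.*

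*Proof.* We may assume there are more than $7N/8$ parts. By Lemma 5.1(a), at most $n^{\theta/8}$ of them have boundary weight below $\kappa_0$. So at least $3N/4$ parts have boundary weight at least $\kappa_0$. Give each of these a *share*, obtained by scaling the weights on its boundary to total $\kappa_0/2$. Let $w'$ be the sum of the shares. Then $w'\le w$ and $\omega\le\kappa_0N/2$.

Apply Lemma 5.2 with $M=\lfloor cL\rfloor$, where $c=c(\eta)>0$ is so small that $w'(E_0)\le\kappa_0N/16$. Put $\gamma_0=\min(c/33,\theta^2/2)$. The second bound of Lemma 5.2 is then at most $C'\rho NL$ for a universal $C'$.

At most $N/4$ parts have more than half of their share in $E_0$. At most $N/4$ parts have an expected wrong share outside $E_0$ exceeding $4C'\rho L$. So at least $N/4$ parts have a boundary edge $e$ with
$$\mathbb P(\hat\zeta_e\ne\zeta_e)\le64C'\rho/\theta.$$
Simulation finds such edges, at the cost of doubling this bound.

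These edges form a graph on the parts. Its non-isolated vertices can be covered by disjoint stars, each with at least two vertices. Merge each star using the signs $\hat\zeta_e$, and keep the root of its center. The number of parts falls by at least $N/8$.

Each vertex uses at most one new sign. The new error vector is determined by the old one and by the errors of at most $N$ new signs. Thus the error probabilities grow by at most $C''\rho$, and the entropy by at most $C''\rho NL$, where $C''$ depends only on $\eta$. ∎

**Proof of Lemma 3.4.** Let $\ell'=\sum_{e\notin D}w_e\pi'_e$ and $\rho=n^{-\gamma_0}$. By Lemma 3.3, $\ell'=o(\rho\tau)$. We first build an alignment from the local tests.

In each cluster $H$, take a minimum spanning tree for the lengths $\pi'_e$. Suppose the edges of length at most $x$ split $H$ into $c(x)$ components. If $c(x)\ge2$, then (4) shows that the longer edges of $E_H$ have weight at least $c(x)\kappa_0/2$. The tree has length $\int_0^\infty(c(x)-1)\,dx$. So the trees have total length at most $2\ell'/\kappa_0\le\ell'$.

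Root each tree, and delete every edge along which the depth crosses a point of a shifted copy of $\rho\mathbb Z$. For some shift, at most $\ell'/\rho\le\tau$ edges are deleted. By Lemma 5.1(a) there are at most $\tau$ clusters, so at most $2\tau$ pieces remain. Root each piece at its top vertex, and multiply the local tests along paths from the root.

Each such path has length at most $\rho$. Since $\pi'_e\ge n^{-6}$, the entropy of the errors is at most the sum of $\pi'_e(1+\log(1/\pi_e'))$ over the remaining edges, which is at most $7L\ell'$. We have obtained a $(2\tau,\rho)$-alignment.

Apply Lemma 5.3 a total of $\lfloor\gamma_0L/(2\log C_2)\rfloor$ times. The bound on the number of parts stays above $\tau n^{-\gamma_0/2}\ge n^{\theta/2}$, so its hypotheses hold throughout. The result is an $(N,\rho')$-alignment with
$$N\le3\tau n^{-4\gamma},\qquad\rho'\le n^{-\gamma_0/2},\qquad\text{where }\gamma=\frac{\gamma_0\log(8/7)}{8\log C_2}.$$

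Finally, apply Lemma 5.2 with $w'=w\mathbf 1_D$ and $M=\lceil L\rceil$, and estimate $z_e^*$ by $x_e\hat\zeta_e$. This is correct if $\hat\zeta_e$ is correct and neither endpoint has an alignment error. Since $\omega\le\tau$, the expected wrong weight on $D$ is at most
$$n^{o(1)}\tau\big(n^{-2\gamma}+n^{-1/32}+n^{-\gamma_0/2}\big)=n^{-2\gamma+o(1)}\tau.\qquad∎$$

### 5.5 Proofs of Theorem 3.1, Proposition 3.1 and Theorem 2.2

**Proof of Theorem 3.1.** Lemmas 3.3 and 3.4 give $\sum_ew_e\pi'_e\le n^{-2\gamma+o(1)}\tau$. Apply (F3) to the multigraph that has $\lceil n^2w_e\pi_e'\rceil$ copies of $e$, each of length $\pi'_e$. The probability that $z'_e$ is wrong is at most the tree distance between the endpoints of $e$. Hence
$$\ell(z')\le n^{o(1)}\Big(\sum_ew_e\pi'_e+1\Big)\le n^{-2\gamma+o(1)}\tau,$$
and Lemma 3.1 completes the proof. ∎

**Proof of Proposition 3.1.** If some $w_e>4L$, the sign of $J_e$ has error probability at most $n^{-2}$. So assume (3).

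Let $t_{\max}=\lceil3/\gamma\rceil$, and choose $m$ with $(1-2/m)^{-t_{\max}}\le1+\eta$. Let $z^{(0)}$ be a random guess, so that $\ell(z^{(0)})\le n^3$. Theorem 3.1 constructs $z^{(t)}$ at strength $(1+2\eta)(1-2/m)^{-t}$ for each $t\le t_{\max}$, and gives $\ell(z^{(t_{\max})})\le n^\theta$. Each iteration multiplies the running time by a polynomial, and $t_{\max}$ is a constant.

The total weight is at least $nL$ by Lemma 5.1(a). Simulation therefore finds an edge $e$ on which $z^{(t_{\max})}$ errs with probability at most $n^{\theta-1}$.

Now take data whose strength is larger by a further factor $1+\eta$. The total is at most $(1+2\eta)(1+\eta)^2\le1+10\eta$. Lower the strength independently $n$ times, apply $z^{(t_{\max})}$ to each copy, and take the majority vote on $e$.

Let $\varphi$ be the conditional error probability of one run given its input noise, and put $\varrho^2=1/(1+\eta)$. Given the data, each vote is wrong with probability $P_\varrho\varphi$. By (F5),
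$$\mathbb P(P_\varrho\varphi\ge1/4)\le4^{2+\eta}(\mathbb E\varphi^2)^{1+\eta/2}\le64\,n^{-(1-\theta)(1+\eta/2)}\le64\,n^{-1-\eta/4}.$$
Outside this event, the majority is wrong with probability at most $e^{-n/8}$. ∎

**Proof of Theorem 2.2.** We may assume $p$ is large. Put $\eta=\epsilon/10$ and rescale the weights so that $s=1+\epsilon$. Then $\mathcal Z(1)\le1$.

Apply Proposition 3.1 to obtain an edge $uv$ and an estimate of its sign. Multiply the data at $v$ by this estimate, identify $v$ with $u$, discard the loop, and add the weights and the statistics $J$ of parallel edges. When the true sign is used, the result is model (1) on a graph with one vertex fewer. Its cuts are cuts of the original graph, so $\mathcal Z(1)\le1$ still holds. Repeat until $\lceil\log p\rceil$ vertices remain, and then maximize the likelihood by enumeration. The running time is polynomial in $p$.

The sequence of contracted graphs does not depend on the data. Compare the algorithm with a version that always contracts using the true sign. The two agree until the first wrong estimate. In the second version, every step receives data from model (1). So the probability of any wrong estimate or failed construction is at most
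$$\sum_{n>\log p}2n^{-1-\eta/5}\le C_\epsilon(\log p)^{-\epsilon/50}.$$
The final enumeration of the second version fails only if $J^*(B)\le0$ for some nonempty cut of the original graph. That event has probability $R(s)$. ∎
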